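# Exact ejection laws and threshold tomography for single-atom billiards in a moving lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

An atom carried through a gas by an optical lattice registers collisions by falling out of its well. So far, the ejection probability has been described by estimates for an atom at rest, a logistic fit, and simulations. Here, we solve this problem analytically within classical kinetic theory. For isotropic scattering, we obtain the ejection probability for any initial motion and bath temperature. If the cross section does not grow with energy, the ejection probability reaches one half no later than a sharp ceiling on the ratio of collision energy to lattice depth. The ceiling is 2.53 for Cs in cold Rb, has an explicit thermal correction, and holds after any collision history. For a constant cross section, repeated collisions lower it to 1.83. We also solve the many-collision problem exactly for a heavy impurity and quantify the failure of the Poisson survival law. Finally, we invert the measurement. The loss rate as a function of lattice velocity and depth determines the collision kernel and, in a cold bath, the full differential cross section.

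## I. Introduction

A trap of finite depth turns momentum transfer into atom loss. This principle underlies measurements of cross sections and of vacuum pressure with trapped atoms [1,2]. Hiebel *et al.* recently carried it to microkelvin collision energies by moving single Cs atoms through an Rb cloud in a species-selective lattice [3]. Assuming that collisions eject independently, they extracted an ejection probability $p_{\rm ej}$ as a function of the collision energy $E$ and lattice depth $U$. A logistic fit placed the crossover $p_{\rm ej}=1/2$ at $E/U=2.95\pm0.27$. They compared the data with two benchmarks, which omit the thermal energy spread, the initial Cs motion, and the dynamics between collisions. They also proposed threshold spectroscopy as an application. A subsequent study of accelerated transport added Monte Carlo simulations and a bound on the mean recoil-energy input [4].

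Here, we include the omitted effects and obtain three results. Section III gives the exact ejection probability and proves a ceiling on its crossover. Section IV bounds the survival probability for any number of collisions and replaces the Poisson law by an exact solution of the benchmark model. Section V gives an inversion formula that realizes threshold spectroscopy, with the full recoil and without restriction to $s$ waves.

Earlier many-collision theories of trap loss treat a fast, isotropic background gas whose energy transfers do not depend on the state of the trapped atom [5,6]. In a moving lattice the kicks are directed, and their effect depends on the phase of the atomic oscillation. Collision kernels have been measured by velocity-selective optical pumping [7], and they are known to be determined by velocity-resolved boundary data for the Boltzmann equation [8]. The reconstruction below uses only the binary transport outcome.

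## II. Collision model

We work in the lattice frame, with the $z$ axis along the flow of the bath. The Cs and Rb masses are $m$ and $m_b$, and $\alpha=m_b/(m+m_b)=0.395$. At lattice speed $v$, the nominal collision energy is $E=\alpha mv^2/2$.

In the potential $U\sin^2k_Lz$, an atom with axial velocity $u$ is *locked* if

$$|u|<a(z)=v_c\cos k_Lz,\qquad v_c=\sqrt{2U/m},\tag{1}$$

where $|k_Lz|<\pi/2$. Thus $a$ is the local escape speed. We use the ratio

$$\rho=\frac{v_c}{2\alpha v}=\sqrt{\frac{U}{4\alpha E}},\qquad 4\alpha=1.58.\tag{2}$$

The longitudinal and total-energy benchmarks of Ref. [3] are $p_{\rm ej}=1-\rho$ and $p_{\rm ej}=1-\rho^2$. Their crossovers lie at $E/U=2.53$ and $1.26$.

The model rests on four assumptions.

1. The motion is classical, and the axial energy is conserved between collisions. The transverse motion is arbitrary.
2. Collisions are instantaneous and elastic and follow the linear Boltzmann equation. The Rb density is $n$. The Rb velocity $\mathbf w$ is Gaussian with mean $v\mathbf e_z$ and variance $s^2=k_BT/m_b$ per component. In Secs. III and IV the scattering is isotropic, with cross section $\sigma(g)$ at relative speed $g$.
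3. The axial oscillation is fast, so locked atoms are distributed over each orbit according to the time spent there. In particular, their distribution is even in $u$.
4. An atom counts as lost when it first becomes unlocked.

Assumption 3 is the standard low-collision-rate limit of escape theory [9,10]. At $U/k_B=6.3\,\mu$K, the oscillation frequency is $k_Lv_c\approx2\times10^5\,{\rm s^{-1}}$. The collision rates implied by Table I of Ref. [3] are at most about $6\times10^3\,{\rm s^{-1}}$.

An overbar denotes the average over $\mathbf w$, and angular brackets denote the average over the atoms that are still locked. Let $\Gamma=n\overline{\sigma g}$ be the collision rate of an atom and $\lambda$ its ejection rate. The survival probability obeys $\dot\eta=-\langle\lambda\rangle\eta$, so that

$$\eta=\exp\Big(-\int p_{\rm ej}\,dN\Big),\qquad p_{\rm ej}=\frac{\langle\lambda\rangle}{\langle\Gamma\rangle},\qquad dN=\langle\Gamma\rangle\,dt.\tag{3}$$

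The Poisson law of Ref. [3] follows if $p_{\rm ej}$ is constant and $N$ is evaluated for an atom moving exactly with the lattice.

## III. Single-collision ejection probability

Let $\mathbf g=\mathbf w-\mathbf u$, where $\mathbf u$ is the full Cs velocity. The axial center-of-mass velocity is

$$C=u+\alpha g_z=(1-\alpha)u+\alpha w_z.$$

After a collision, the Cs velocity is uniformly distributed on a sphere of radius $\alpha g$ about the center-of-mass velocity. Its axial component $u'$ is therefore uniform on

$$I=[C-\alpha g,\;C+\alpha g].$$

This interval contains $u$, so it overlaps $(-a,a)$. Measuring the parts outside $(-a,a)$ gives the exact ejection rate

$$\lambda=\frac{n}{2\alpha}\,\overline{\sigma(g)\big[(\alpha g+C-a)_++(\alpha g-C-a)_+\big]},\tag{4}$$

where $y_+=\max(y,0)$. Applying $y_+=y+(-y)_+$ to the first term yields

$$\lambda=\frac\Gamma2+\frac n{2\alpha}\,\overline{\sigma\,(C-a)}+\lambda_+,\tag{5}$$

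$$\lambda_+=\frac n{2\alpha}\,\overline{\sigma\big[(a-C-\alpha g)_++(\alpha g-C-a)_+\big]}\ \ge0.$$

Equation (5) has a simple meaning. Once the center of mass moves faster than the local escape speed, at least half of the velocity sphere is unlocked, whatever the transverse motion.

To bound the middle term, note that $\bar\sigma$ depends only on $G=|v\mathbf e_z-\mathbf u|$. Suppose that, at the speeds $G$ that occur,

$$0\le-G\,\bar\sigma'(G)\le\gamma\,\bar\sigma(G).\tag{6}$$

Suppose also that $\alpha\le1/2$, that $v_c<v$, and that $\xi=\gamma s^2/(v^2-v_c^2)$ is at most one.

Differentiating the Gaussian gives $\overline{\sigma w_z}=v\bar\sigma+s^2\partial_v\bar\sigma$. Since $G\ge v-u>0$ and $|u|<v_c$,

$$\partial_v\bar\sigma=\bar\sigma'\,\frac{v-u}{G}\ \ge\ -\frac{\gamma\bar\sigma}{v-u}\ \ge\ -\gamma\bar\sigma\,\frac{v+u}{v^2-v_c^2}.$$

It follows that

$$\overline{\sigma(C-a)}\ \ge\ \bar\sigma\,\big[\alpha v(1-\xi)-a+(1-\alpha-\alpha\xi)\,u\big].$$

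The coefficient of $u$ is nonnegative. For $u>0$, the speed $G$ is smaller than at $-u$, so $\bar\sigma$ is at least as large. Because the distribution is even in $u$, we have $\langle n\bar\sigma u\rangle\ge0$. Hence

$$p_{\rm ej}\ \ge\ \frac12+\frac{\big\langle n\bar\sigma\,[\alpha v(1-\xi)-a]\big\rangle}{2\alpha\langle\Gamma\rangle}.\tag{7}$$

Now use $a\le v_c$, and let $\xi_0=\gamma s^2/[(1-\alpha^2)v^2]<1$. If $v_c\le\alpha v(1-\xi_0)$, then $\xi\le\xi_0$ and the second term in Eq. (7) is nonnegative. We obtain the ceiling

$$\boxed{\;p_{\rm ej}\ge\frac12\quad\text{whenever}\quad\frac EU\ge\frac1{\alpha(1-\xi_0)^2}.\;}\tag{8}$$

This holds for every loading, every transverse distribution, and every previous collision history. Above the ceiling, Eq. (3) therefore gives $\eta\le e^{-N/2}$.

At $T=0$, only the monotonicity of $\sigma$ is needed, and the ceiling is $1/\alpha=2.53$. It is sharp, because an atom at rest attains it. The shape of the well entered only through $a\le v_c$. Equation (8) thus also applies to the tilted wells of Ref. [4], with $U$ the downhill barrier.

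Closed forms follow for a cold bath without transverse Cs motion, where $g=v-u$. The remainder $\lambda_+$ vanishes if $v_c\le\alpha v/(1-\alpha)$, which for Cs and Rb means $E/U\ge0.925$. In this range,

$$1-p_{\rm ej}=\frac{\langle\sigma(g)\,(a-u)\rangle}{2\alpha\langle\sigma(g)\,g\rangle}.\tag{9}$$

For a constant cross section, this reduces to

$$p_{\rm ej}=1-c\rho,\qquad c=\langle\cos k_Lz\rangle,\tag{10}$$

with crossover $c^2/\alpha$. In this case $\gamma=0$, so Eq. (7) shows that bath temperature and transverse motion cannot raise the crossover above $c^2/\alpha$. Appendix A evaluates $c$ and treats the unitarity limit $\sigma\propto g^{-2}$. Table I lists the results.

**Table I.** Single-collision crossover for Cs in a cold Rb bath, without transverse motion.

| Axial loading | Cross section | Crossover $E/U$ |
|---|---|---|
| At rest | any | 2.53 |
| Boltzmann, $4\,\mu$K, $U/k_B=24\,\mu$K | constant | 2.3 |
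| Boltzmann, $4\,\mu$K, $U/k_B=6.3\,\mu$K | constant | 1.8 |
| Uniformly filled well | constant | 1.56 |
| Uniformly filled well | unitarity limit | 0.97 |

The two benchmarks of Ref. [3] therefore have different standing. The longitudinal one marks the largest crossover possible in a cold bath. The total-energy one is not a bound, since the last entry of Table I lies below 1.26.

As an illustration, take $v=10\,$cm/s, $T=0.9\,\mu$K, and $\gamma=3$. The mean free paths of Ref. [3] have an average logarithmic slope of 2.7 between 8 and 18 cm/s. Equation (8) then gives a ceiling of 2.69. The fitted value $2.95\pm0.27$ lies about one error bar above this ceiling, and more than two above the thermal entries of Table I.

This comparison is only indicative. The fit pools different velocities, and it uses a thermally averaged energy and a nominal collision number. If the excess is confirmed, however, initial motion and bath temperature cannot explain it under condition (6). It would point to anisotropic scattering, fewer collisions than nominal, quantized motion, or unlocked atoms that still reach the target.

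## IV. Transport through many collisions

A collision that does not eject still changes the orbit. We label orbits by the scaled binding energy $b=(a^2-u^2)/v_c^2\in(0,1]$. For a function $h(b)$, define the retention operator

$$(\mathcal Rh)(b)=\left[\frac1{v_c}\int_0^{a}h\Big(\frac{a^2-u'^2}{v_c^2}\Big)du'\right]_{\text{orbit }b},\tag{11}$$

where the bracket is the time average over the orbit. Appendix B proves that

$$\mathcal R1\le1,\qquad\mathcal R(1+b)\le0.85\,(1+b).\tag{12}$$

We first take a constant cross section and a density $n(t)$ that is the same for all locked atoms. The mass ratio, the bath temperature, and the transverse motion are arbitrary.

Let $h>0$ satisfy $\max h\le2\min h$. Since $b$ is conserved between collisions,

$$\frac d{dt}\big(\eta\langle h\rangle\big)=\eta\,n\sigma\left\langle\overline{\frac1{2\alpha}\int_{I\cap(-a,a)}h\,du'-g\,h}\right\rangle.\tag{13}$$

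The part of $I$ below $u$ has length $\alpha(g-g_z)$. It contributes at most $(g-g_z)\max h/2\le(g-g_z)h$. The expression under the bar is therefore at most

$$\frac1{2\alpha}\int_u^ah\,du'-g_zh.$$

Transverse motion has dropped out, and so has the temperature, because $\overline{g_z}=v-u$. The terms $\int_0^uh\,du'$ and $uh$ are odd in $u$ and average to zero. This leaves

$$\frac d{dt}\big(\eta\langle h\rangle\big)\le\eta\,n\sigma v\,\langle\rho\,\mathcal Rh-h\rangle.\tag{14}$$

Both $h=1$ and $h=1+b$ are admissible. We insert Eq. (12), integrate, and use $1\le h\le2$. With $N_0=\sigma v\int n\,dt$, the result is

$$\boxed{\;\eta\le\min\Big\{e^{-(1-\rho)N_0},\ 2\,e^{-(1-0.85\rho)N_0}\Big\}.\;}\tag{15}$$

The ejection probability inferred as $-\ln\eta/N_0$ thus never falls below the longitudinal benchmark. For long passages, its crossover is at most $0.85^2/\alpha=1.83$, however cold the atoms were initially.

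To see how tight this is, we solve the longitudinal benchmark model of Ref. [3] without assuming independent ejections. In that model, the bath is cold and the collision rate and kinematics are evaluated at the lattice velocity. The kicks are then independent and uniform on $[0,2\alpha v]$, and their number is Poissonian with mean $N$.

For any continuous $\sigma(g)$, this model is the limit $\alpha\to0$ of Sec. II at fixed $\rho$ and $N$, with $T=0$ and no initial transverse motion. The reason is that $j$ collisions change $\mathbf g$ only by $O(j\alpha v)$.

For $\rho\le1/2$, the interval $[u,u+2\alpha v]$ covers $[u,a]$. A collision then replaces $h$ by $(2\alpha v)^{-1}\int_u^ah\,du'$, whose orbit average is $\rho\mathcal Rh$. The probability of surviving $j$ collisions is therefore $\rho^j\langle\mathcal R^j1\rangle_0$, where the subscript denotes the initial ensemble. This replaces $(1-p_{\rm ej})^j$. Summing over $j$ gives

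$$\boxed{\;\eta=e^{-N}\big\langle e^{\rho N\mathcal R}\,1\big\rangle_0\equiv e^{-[1-c(N)\rho]N}.\;}\tag{16}$$

The Poisson law would require $c(N)$ to be constant. Appendix B proves the following instead.

- For a uniformly filled well, $c(N)$ increases strictly from $\pi/4=0.785$ to a limit $c_\infty$, with $0.823\le c_\infty\le0.85$.
- For any loading, $c(N)$ starts at the value $c$ of Eq. (10), and all its limit points as $N\to\infty$ lie in $[0.823,0.85]$.

The inferred ejection probability thus depends on the bath density. It decreases with density for hot loading, and it ends higher than it starts for atoms at rest. The constant 0.85 in Eq. (15) cannot be lowered below 0.823 uniformly in the mass ratio, so it is optimal to within 4%.

## V. Threshold spectroscopy of the collision kernel

We now drop the assumptions of isotropic scattering and of a thermal bath. Let $x=v-u$ be the axial Cs velocity in the laboratory. Let $nW(x\to y)\,dy$ be the rate of collisions that change it to $y$, averaged over the initial transverse motion.

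We assume that $W$ is bounded and piecewise continuous, and that $W_{\rm tot}(x)=\int W\,dy$ is continuous. We also assume that $W$ is independent of the lattice settings. This requires the lattice to leave the bath unchanged, and the transverse Cs distribution to be independent of the axial one.

The observable is the initial slope of the loss with column density,

$$\Lambda(v,v_c)=-\lim_{n\to0}\frac{\ln\eta}{\int n\,dt}.\tag{17}$$

Take an axial Boltzmann distribution at temperature $T_{\rm Cs}$, truncated to the locked region. Its density is proportional to $e^{\beta(a^2-u^2)}$ with $\beta=m/2k_BT_{\rm Cs}$. The value $\beta=0$ describes uniform filling.

At a given position, the locked velocities form the window $x_1<x<x_2$ with $x_{1,2}=v\mp a$. The weighted loss from this window is

$$H(v,a)=\int_{x_1}^{x_2}dx\;e^{\beta(x-x_1)(x_2-x)}\int_{y\notin[x_1,x_2]}W(x\to y)\,dy.\tag{18}$$

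It depends on the position and the lattice depth only through $a$. Integrating over the well with $a=v_c\cos k_Lz$ therefore gives

$$Z(v_c)\,\Lambda(v,v_c)=\int_0^{v_c}\frac{H(v,a)\,da}{\sqrt{v_c^2-a^2}}.\tag{19}$$

The known normalization $Z$ is the same integral with $H$ replaced by $\int_{-a}^ae^{\beta(a^2-u^2)}du$. Equation (19) is Abel's integral equation, whose unique continuous solution is [11]

$$H(v,a)=\frac2\pi\,\partial_a\int_0^a\frac{r\,Z(r)\,\Lambda(v,r)}{\sqrt{a^2-r^2}}\,dr.\tag{20}$$

For uniform filling, $Z=2v_c$ and

$$H=\int_{x_1}^{x_2}W_{\rm tot}\,dx-\int_{x_1}^{x_2}\!\!\int_{x_1}^{x_2}W\,dx\,dy.$$

Differentiating once with respect to each edge of the window gives

$$\partial_{x_1}\partial_{x_2}H=W(x_2\to x_1)+W(x_1\to x_2).$$

Since $4\partial_{x_1}\partial_{x_2}=\partial_v^2-\partial_a^2$, we obtain, wherever $W$ is continuous,

$$\boxed{\;W(v{+}a\to v{-}a)+W(v{-}a\to v{+}a)=\frac1\pi\big(\partial_v^2-\partial_a^2\big)\,\partial_a\int_0^a\frac{r^2\Lambda(v,r)}{\sqrt{a^2-r^2}}\,dr.\;}\tag{21}$$

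No model of the interaction or of the bath enters. Denote the right-hand side by $S(v,a)$. Its two contributions can be separated in two cases.

*Thermal bath.* If the transverse Cs motion is thermal at the bath temperature, detailed balance survives the transverse average. Then

$$W(v{+}a\to v{-}a)=\frac{S(v,a)}{1+e^{-2mva/k_BT}}.\tag{22}$$

*Cold bath without transverse motion.* For $x>0$, a collision with center-of-mass angle $\vartheta$ gives $y=x[1-\alpha(1-\cos\vartheta)]$. No collision increases $x$, and a change of variables gives $W=(2\pi/\alpha)\,d\sigma/d\Omega$. For $a<v$, therefore,

$$\frac{d\sigma}{d\Omega}(g,\vartheta)=\frac\alpha{2\pi}S(v,a),\qquad g=v+a,\qquad\sin^2\frac\vartheta2=\frac a{\alpha(v+a)}.\tag{23}$$

All angles are reached with $a/v\le\alpha/(1-\alpha)=0.654$. A scan of lattice velocity and depth thus resolves the scattering in both energy and angle. It can test for the higher partial waves that Ref. [4] expects above about $50\,\mu$K.

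As a check, Eq. (10) with $c=\pi/4$ gives $\Lambda=\sigma[v-\pi v_c/(8\alpha)]$. Equation (21) then returns $S=\sigma/2\alpha$, and Eq. (23) returns $\sigma/4\pi$.

Appendix C shows that, in both cases, the kernel is uniquely determined at every loading temperature $T_{\rm Cs}>0$. The derivatives in Eq. (21) amplify noise. For real data, one should average $S$ against a smooth window and integrate by parts, which turns it into a weighted integral of $\Lambda$.

## VI. Conclusion

We have derived the ejection probability of an atom in a moving lattice, including its initial motion and the thermal motion of the bath. The crossover obeys a sharp ceiling that holds throughout the transport. Repeated collisions make the inferred ejection probability depend on density, and we have bounded this effect rigorously. The threshold measurement can also be inverted exactly, so that a binary observable determines the collision kernel.

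Several limitations remain. For an energy-dependent cross section at finite mass ratio, our many-collision bound uses the collision number of Eq. (3), which can differ from the nominal one. Recapture of unlocked atoms is excluded. The wells considered in Table I hold only about five to nine bands, so quantum corrections may be appreciable. We have not refitted the data of Ref. [3], and all numerical values here follow from the formulas given.

## Appendix A: Averages over the well

On the orbit $b$, set $\sin k_Lz=\sqrt{1-b}\,\sin\varphi$. Then $a^2/v_c^2=1-(1-b)\sin^2\varphi$ and $dt\propto d\varphi/a$. The time average of $a/v_c$ is

$$A(b)=\frac\pi{2K(1-b)},\tag{A1}$$

where $K(q)$ is the complete elliptic integral of the first kind with parameter $q$. By Gauss's formula, $A(b)$ is the arithmetic–geometric mean of $1$ and $\sqrt b$ [12].

Uniform filling weights each orbit by its period. The corresponding probability measure is

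$$d\mu=\tfrac12K(1-b)\,db=\frac{\pi\,db}{4A(b)}.\tag{A2}$$

Hence $c=\pi/4$ for uniform filling. For Boltzmann loading with $\tau=U/k_BT_{\rm Cs}$,

$$c=\frac{\pi\,(1-e^{-\tau})}{2\tau\int_0^1e^{-\tau q}K(q)\,dq}.\tag{A3}$$

This gives $c=0.85$ at $\tau=1.575$ and $c=0.95$ at $\tau=6$.

For uniform filling in the unitarity limit, Eq. (9) requires

$$\int_{-a}^a\frac{du}{v-u}=2\,{\rm artanh}\frac av,\qquad\int_{-a}^a\frac{(a-u)\,du}{(v-u)^2}=2\,{\rm artanh}\frac av-\frac{2a}{v+a}.$$

Write $a/v=\sin\chi\cos\theta$, where $\sin\chi=v_c/v$, and integrate over $0<\theta<\pi/2$. The integral of ${\rm artanh}(a/v)$ vanishes at $\chi=0$ and has $\chi$ derivative $\chi/\sin\chi$. The integral of $a/(v+a)$ is $\pi/2-(\pi/2-\chi)\sec\chi$. Thus

$$1-p_{\rm ej}=\frac1{2\alpha}\left[1-\frac{\pi/2-(\pi/2-\chi)\sec\chi}{\int_0^\chi t\,dt/\sin t}\right].\tag{A4}$$

This equals $1/2$ at $\chi\approx0.69$. There $v_c/v=0.637$, which is inside the range of Eq. (9), and $E/U=0.97$.

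## Appendix B: Bounds on the retention operator

With $\hat a^2=1-(1-b)\sin^2\varphi$, Eq. (11) reads

$$(\mathcal Rh)(b)=A(b)\,\frac2\pi\int_0^{\pi/2}d\varphi\int_0^1h\big(\hat a^2(1-y^2)\big)\,dy.\tag{B1}$$

It follows that $\mathcal R1=A\le1$ and $\mathcal R(1+b)=A\,(4+b)/3$.

*Proof of Eq. (12).* The arithmetic means in Gauss's iteration decrease to $A$. Two steps give $A\le(1+r)^2/4$ with $r=b^{1/4}$. It therefore suffices to show that, on $[0,1]$,

$$P(r)=10.2(1+r^4)-(1+r)^2(4+r^4)=6.2-8r-4r^2+9.2r^4-2r^5-r^6\ge0.$$

For $r\le1/2$, we have $P\ge6.2-4-1>0$. On $[1/2,1]$, we have $P''\ge-8+40.4r^2>0$, so $P$ lies above its tangent at $r=0.85$. At that point $P>0.047$ and $|P'|<0.083$. Hence $P>0.047-0.35\times0.083>0$.

*Uniform loading.* In $L^2(\mu)$, the product $(f,\mathcal Rh)$ is a positive constant times

$$\int dz\,\Big(\int_0^af\,du\Big)\Big(\int_0^ah\,du\Big).$$

Thus $\mathcal R$ is symmetric and positive semidefinite. The Schur test [13] states that a symmetric nonnegative kernel with $\mathcal Rh\le\kappa h$, for some $h>0$, has norm at most $\kappa$. Equation (12) therefore gives $\|\mathcal R\|\le0.85$.

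Direct integration over the locked region gives $\int b\,d\mu=4/9$ and $\int b^2d\mu=64/225$. For $h=1+b$, we find $(h,h)=163/75$. By Eq. (A2),

$$(h,\mathcal Rh)=\frac\pi{12}\int_0^1(1+b)(4+b)\,db=\frac{41\pi}{72}.$$

The ratio of these two numbers exceeds 0.823, so $\|\mathcal R\|>0.823$.

By the spectral theorem, $(1,e^{t\mathcal R}1)=\int e^{t\kappa}d\nu(\kappa)$, where $\nu$ is a probability measure on $[0,\|\mathcal R\|]$. Its mean is $\pi/4$. Its variance is that of $A$ under $\mu$, which is positive. Consequently, $t^{-1}\ln(1,e^{t\mathcal R}1)$ increases strictly from $\pi/4$. With $t=\rho N$, this quantity is $c(N)$.

For any $f$ with $|f|\le1$, positivity of the kernel and Jensen's inequality give

$$(1,e^{t\mathcal R}1)\ \ge\ (f,e^{t\mathcal R}f)\ \ge\ (f,f)\,e^{t(f,\mathcal Rf)/(f,f)}.$$

Bounded functions are dense in $L^2(\mu)$, so $c_\infty=\|\mathcal R\|$.

*Arbitrary loading.* Equation (12) gives $\mathcal R^j1\le2\,(0.85)^j$, and hence $\limsup c(N)\le0.85$.

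For the lower bound, substitute $b'=\hat a^2(1-y^2)$ in Eq. (B1). The kernel with respect to $db'$ is

$$\frac{A(b)}\pi\int_{\hat a^2>b'}\frac{d\varphi}{\hat a\sqrt{\hat a^2-b'}}\ \ge\ \frac{A(b)}\pi\,\frac{\arcsin\sqrt{1-b'}}{\sqrt{1-b'}}\ \ge\ \frac{A(b)}\pi,$$

where we used $\cos^2\varphi\le\hat a^2\le1$. By Eq. (A2) and symmetry, $\int_0^1f\,db'=(4/\pi)(1,\mathcal Rf)$. Taking $f=\mathcal R^{j-1}1$ yields

$$\mathcal R^j1\ge\frac4{\pi^2}\,A\,(1,\mathcal R^j1),$$

which also holds trivially for $j=0$. The survival probability for any loading is therefore at least $4\langle A\rangle_0/\pi^2$ times that for uniform loading. This proves $\liminf c(N)\ge c_\infty$.

## Appendix C: Inversion at finite loading temperature

For $x<y$, put $D(x,y)=W(y\to x)$. Suppose that $W(x\to y)=\zeta(x,y)D(x,y)$ with a known smooth $\zeta\ge0$. In the thermal case, $\zeta=e^{-m(y^2-x^2)/2k_BT}$. In the cold case, $\zeta=0$ for $x>0$.

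Equation (20) determines $H$, and $H/2a\to W_{\rm tot}(v)$ as $a\to0$. Writing $B(x)=e^{\beta(x-x_1)(x_2-x)}$, we therefore know

$$J(x_1,x_2)=\int_{x_1}^{x_2}B\,W_{\rm tot}\,dx-H=\iint_{x_1<x<y<x_2}Q\,D\,dx\,dy,$$

where $Q=B(y)+\zeta(x,y)B(x)$. At the corner $(x,y)=(x_1,x_2)$, we have $Q=1+\zeta$. Let $\partial_i$ denote the derivative with respect to $x_i$. Then

$$\begin{aligned}-\partial_1\partial_2J={}&[1+\zeta(x_1,x_2)]\,D(x_1,x_2)+\int_{x_1}^{x_2}(\partial_2Q)_{x=x_1}\,D(x_1,y)\,dy\\&-\int_{x_1}^{x_2}(\partial_1Q)_{y=x_2}\,D(x,x_2)\,dx-\iint(\partial_1\partial_2Q)\,D\,dx\,dy.\end{aligned}\tag{C1}$$

Dividing by $1+\zeta$ gives a Volterra equation $D=D_0+\mathcal VD$, with $D_0=-\partial_1\partial_2J/(1+\zeta)$.

Consider all windows contained in a fixed velocity interval of length $L$. Let $M_D(\ell)$ be the supremum of $|D|$ over windows of length at most $\ell$. The derivatives of $Q$ are bounded on this set, so there is a constant $C_0$ such that

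$$M_{\mathcal VD}(\ell)\le C_0\int_0^\ell M_D(\ell')\,d\ell'.$$

Iterating gives $\|\mathcal V^j\|\le(C_0L)^j/j!$. The series $D=\sum_{j\ge0}\mathcal V^jD_0$ therefore converges uniformly and is the unique bounded solution. It uses only lattice settings for which $[v-v_c,v+v_c]$ lies in the chosen interval.
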